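\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\FCR}{\mathrm{FCR}}
\newcommand{\lo}{\underline{C}}
\newcommand{\up}{\overline{C}}

\title{\bf Conditional Confidence Intervals with False Coverage Rate Control under Unknown Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence intervals (CIs) for parameters whose estimates pass a threshold are often adjusted by conditioning on selection. The adjustment does not involve the number of parameters, and it controls the false coverage rate (FCR) for independent estimators. We determine what happens for jointly normal estimators with unknown correlation. The standard and direction-preferring conditional CIs fail already under moderate equicorrelation, and the FCR of equal-tailed CIs can approach one. One endpoint, however, is robust. Over all dimensions, means and correlation matrices, the truncated-normal lower bound at error level $a$ has FCR at most $a\{1+\log(1/a)\}$, and its worst case is asymptotic to $a\sqrt{2\log(1/a)/\log\log(1/a)}$. This leads to CIs that control the FCR exactly under every correlation matrix and depend only on the estimate and the threshold. At small levels they are asymptotically the shortest such monotone intervals, at every observed value for one-sided selection and whenever they determine the sign for two-sided selection. The construction extends to the top $k$ estimates and to arbitrary data-dependent thresholds.
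\end{abstract}

\section{Introduction}

A confidence interval (CI) is expected to tell the direction of an effect, how small the effect may be, and how large it may be \citep{tukey}. When CIs are reported only for the estimates that stand out, these answers need an adjustment for selection. The usual criterion is the false coverage rate (FCR) of \citet{BY}: if $R$ of $m$ parameters are selected and $V$ of their CIs miss, then $\FCR=\mE\{V/\max(R,1)\}$.

Two adjustments are in common use. The BY adjustment of \citet{BY} reports marginal CIs at error level $\alpha R/m$. Their half-width grows like $\sqrt{2\log(m/R)}$, however large the estimate. Conditional CIs \citep{ZP,WFB} use the distribution of each estimator given that it passed the threshold. They do not involve $m$, and they approach the unadjusted CI for large estimates. \citet{FPBH} recently added direction-preferring versions of both.

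For the BY adjustment much is known about dependence. A harmonic correction gives FCR control under any dependence \citep{BY}, and so does the use of e-value based CIs \citep{XWR}. For normal estimators, \citet{Dobriban} and \citet{Lei} showed that correlation can inflate the false discovery rate of the procedure of \citet{BH}, and \citet{Wei} bounded that rate by a multiple of $\alpha\log(1/\alpha)$ in every dimension. Wei's inequality and the argument of \citet{Su}, applied to the centred errors, give the same bound for BY-adjusted CIs. All these methods keep the factor $R/m$ in the error level.

For conditional CIs, FCR control is known under independence \citep{WFB}. Under dependence, \citet[\S~5]{FPBH} control the ratio $\mE V/\mE R$, and note that they cannot prove control of the FCR itself. We resolve this question for jointly normal estimators.

Our contributions are as follows.
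\begin{itemize}
\item \textbf{Failure of existing conditional CIs.} With selection at $|Y_i|>1.96$, a common correlation of $0.5$ and many parameters, the FCR of the standard and direction-preferring 95\% conditional CIs can exceed $0.12$. We also derive bounds that every valid monotone interval must satisfy.
\item \textbf{The sharp cost of correlation.} The conditional bound on the minimal effect size is robust to every correlation matrix, up to a factor that does not depend on $m$. We find this factor, including its leading constant.
\item \textbf{CIs valid under every correlation matrix.} We give explicit CIs with finite-sample FCR control that use neither $m$ nor the correlations, and we prove that they are asymptotically optimal among such rules.
\item \textbf{Data-dependent thresholds.} The same CIs serve for the largest estimate and for the $k$ largest. With a penalty that grows slowly in $R$, they serve for any threshold chosen from the data.
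\end{itemize}

\subsection{Motivating application: Correlated secondary outcomes}\label{sec:motivation}

Secondary outcomes of a clinical trial are measured on the same patients, and one outcome is often a component of another. Later publications tend to quote the significant outcomes, without their correlations and sometimes without their number. \citet{FPBH} recommend conditional CIs for such reports, because the BY adjustment can no longer be computed. The same situation arises when associations are quoted from a genome-wide study. It calls for a CI that can be computed from one standardized estimate and the threshold it passed, and that controls the FCR whatever the other estimators are.

In \S~\ref{sec:fail} we show how existing conditional CIs fail and what validity requires. In \S~\ref{sec:bound} we find the cost of correlation for the conditional lower bound. We construct valid CIs in \S~\ref{sec:ci}, treat data-dependent thresholds in \S~\ref{sec:data}, and conclude in \S~\ref{sec:disc}.

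\section{Conditional CIs under Dependence}\label{sec:fail}

Let $Y=\theta+Z\in\mathbb R^m$, where $Z\sim N(0,\Sigma)$ and $\Sigma$ is an unknown, possibly singular, correlation matrix. Parameter $i$ is selected if $Y_i>c$ (\emph{one-sided selection}), or if $|Y_i|>c$ for some $c>0$ (\emph{two-sided selection}). A \emph{rule} reports an interval $C(Y_i)$, with endpoints $\lo(Y_i)$ and $\up(Y_i)$, for each selected $i$. The function $C$ may depend on $c$, but not on $i$ or $m$. A rule is \emph{monotone} if both endpoints are nondecreasing on the selection region. Its \emph{worst-case FCR} is the supremum of the FCR over $m$, $\theta$ and $\Sigma$.

Write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\Pb=1-\Phi$, and $z_a=\Pb^{-1}(a)$. We use three classical facts.
\begin{enumerate}
\item[(F1)] Marginals of log-concave functions are log-concave \citep{Prekopa}. Given $Z_k=x$, the law of $Z$ is a fixed normal law translated by a multiple of $x$. Hence $x\mapsto\mP(Z\in K\mid Z_k=x)$ is log-concave for convex $K$. In particular, its value at any point between two others is at least the smaller of its values at those two.
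\item[(F2)] If $G$ is a standard normal vector, $f$ is 1-Lipschitz and $\mP\{f(G)\le x\}\ge\Phi(s)$, then $\mP\{f(G)\le x+r\}\ge\Phi(s+r)$ for $r\ge0$ \citep{Borell}. We may write $Z$ as a linear image of $G$ in which each $Z_i$ is 1-Lipschitz.
\item[(F3)] The hazard function $\lambda=\phi/\Pb$ is increasing and convex, $\lambda(t)\ge t$ for all $t$, and $\lambda(t)\le t+1$ for $t\ge0$ \citep{Sampford}.
\end{enumerate}

\subsection{Review of conditional CIs}

For $0<a<1/2$ and $y>c$, the truncated-normal lower bound $\ell_a(y)=\ell_a(y;c)$ is the unique solution of
\begin{equation}\label{eq:ell}
\frac{\Pb(y-\ell)}{\Pb(c-\ell)}=a .
\end{equation}
The left side increases from 0 to 1 in $\ell$. Setting $T_a(b)=\Pb^{-1}\{a\Pb(b)\}$, which is increasing and exceeds both $b$ and $z_a$, we have
\begin{equation}\label{eq:T}
Y_i>c\ \text{ and }\ \theta_i<\ell_a(Y_i;c)\quad\Longleftrightarrow\quad Z_i>T_a(c-\theta_i).
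\end{equation}
This event has probability $a$ given $Y_i>c$.

The \emph{equal-tailed} conditional CI inverts tests with probability $\alpha/2$ in each tail of the truncated distribution. For two-sided selection, the \emph{standard} conditional CI of \citet{WFB} inverts the shortest conditional acceptance regions. These regions contain no negative values once $\theta\ge\theta_1$, where
\begin{equation}\label{eq:theta1}
\frac{\Pb(c+\theta_1)}{\Pb(c-\theta_1)}=\frac{\alpha}{2-\alpha};
\end{equation}
see \citet[Appendix~C]{FPBH}. The positive-preferring CI of that paper uses the same regions for $\theta>0$. Both CIs therefore lie in $(-\infty,\theta_1]$ whenever $y<-c$.

\subsection{Failure of FCR control}

\begin{proposition}\label{prop:equi}
Consider two-sided selection, and suppose that some $\theta_0>0$ lies outside $C(y)$ for every $y<-c$. If all means equal $\theta_0$ and all correlations equal $\rho\in(0,1)$, then
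\[
\liminf_{m\to\infty}\FCR\ \ge\ \Pb(\theta_0/\sqrt\rho).
\]
\end{proposition}
See Appendix~\ref{app:lower} for the proof.

For $c=1.96$ and $\alpha=0.05$, equation \eqref{eq:theta1} gives $\theta_1<0.8$. With $\theta_0=0.8$, the limiting FCR of the standard and positive-preferring CIs is thus at least $0.054$, $0.128$ and $0.169$ for $\rho=0.25$, $0.5$ and $0.7$. A higher threshold makes matters worse. By (F3), $\theta_1\le\log\{(2-\alpha)/\alpha\}/(2c)$, so for any fixed $\alpha$ and $\rho$ the bound can be brought arbitrarily close to $1/2$ by increasing $c$.

The next theorem restricts all monotone rules. It assumes no symmetry, so it also covers direction-preferring rules.

\begin{theorem}\label{thm:necessary}
Let a monotone rule have worst-case FCR at most $\alpha\in(0,1/2)$. Then for every $y>c$:
\begin{enumerate}
\item[(i)] $\up(y)\ge y+z_\alpha$, for either type of selection;
\item[(ii)] $\lo(y)\le\ell_\alpha(y)$ for one-sided selection;
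\item[(iii)] $\lo(y)\le\max\{0,\ell_{2\alpha}(y)\}$ and $\lo(c+)\le-z_\alpha$ for two-sided selection, if $\alpha<1/4$.
\end{enumerate}
More precisely, in (i), every monotone rule has worst-case FCR at least $\Phi\{y-\up(y)\}$.
\end{theorem}
See Appendix~\ref{app:lower} for the proof.

Thus the outer endpoint cannot be shrunk to correct for selection. The equal-tailed CIs are monotone, and they do shrink it. For one-sided selection $\up(y)\to-\infty$ as $y\downarrow c$, so their worst-case FCR is one. For two-sided selection $\up(c+)=\theta_1$, so at $c=1.96$ and $\alpha=0.05$ it is at least $\Phi(1.16)>0.87$.

\section{The Cost of Correlation for the Conditional Lower Bound}\label{sec:bound}

For one-sided selection, let $V_a$ be the number of selected $i$ with $\theta_i<\ell_a(Y_i)$, and define
\[
\Gamma(a)=\sup_{m,\theta,\Sigma}\ \mE\,\frac{V_a}{\max(R,1)} .
\]
By \eqref{eq:T}, $\Gamma$ does not depend on $c$. Under independence the expectation is at most $a$. Our main theorem shows that arbitrary correlation costs little more.

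\begin{theorem}\label{thm:main}
For every $a\in(0,1/2)$,
\begin{equation}\label{eq:finite}
\Gamma(a)\le a\{1+\log(1/a)\}.
\end{equation}
Moreover, as $a\to0$,
\begin{equation}\label{eq:sharp}
\Gamma(a)=\{1+o(1)\}\,a\,\sqrt{\frac{2\log(1/a)}{\log\log(1/a)}}\,.
\end{equation}
\end{theorem}
We prove \eqref{eq:finite} here. See Appendix~\ref{app:sharp} for the proof of \eqref{eq:sharp}.

Inspect the estimators in a uniformly random order, independent of $Y$, and let $\tau$ be the first one selected. Given $Y$, the probability that $\tau$ exists and its CI misses is $V/\max(R,1)$. Therefore:
\begin{equation}\label{eq:order}
\parbox{0.85\textwidth}{\emph{to bound the FCR, it is enough to bound, for every fixed order, the probability that the first selected parameter is missed.}}
\end{equation}
The advantage is that ``nothing has been selected so far'' is a convex event. \citet{Wei} also combines a first-crossing argument with (F1), using convex sets that are symmetric about the mean. Our sets are not symmetric, because the $\theta_i$ are arbitrary. The following lemma takes the place of symmetry.

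\begin{lemma}\label{lem:key}
Let $K$ be the event that $Z$ lies in a given convex set, with $p=\mP(K)>0$. For $b<t$, put $h=\mP(Z_k>b\mid K)$ and $A=\mP(K\mid Z_k>t)$. Then
\[
\Pb(b)\,A\ \le\ h\max(A,p)\ \le\ h .
\]
\end{lemma}

\begin{proof}
Let $g(x)=\mP(K\mid Z_k=x)$. Let $A_1$, $A_2$ and $A_3=A$ be its averages, with respect to $\phi$, over $(-\infty,b]$, $(b,t]$ and $(t,\infty)$. The first and third intervals contain points at which $g$ is at least its average there, so (F1) gives $A_2\ge\min(A_1,A_3)$.

Let $\bar A=ph/\Pb(b)$ be the average of $g$ over $(b,\infty)$. If $A_2\ge A_3$, then $\bar A\ge A$. Otherwise $A_1\le A_2\le\bar A$, so $\bar A$ is at least the overall average $p$. Hence $\Pb(b)\min(A,p)\le ph$. Multiply by $\max(A,p)/p$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:finite}]
Fix the order $1,\dots,m$, and put
\begin{equation}\label{eq:notation}
\begin{gathered}
b_k=c-\theta_k,\qquad t_k=T_a(b_k),\qquad K_k=\{Z_j\le b_j\text{ for all }j\le k\},\qquad p_k=\mP(K_k),\\
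h_k=1-p_k/p_{k-1},\qquad A_k=\mP(K_{k-1}\mid Z_k>t_k),\qquad w_k=\Pb(b_k)A_k ,
\end{gathered}
\end{equation}
with $p_0=1$. Indices with $p_{k-1}=0$ contribute nothing and are ignored. By \eqref{eq:T}, the probability that $k$ is the first selected and is missed equals $aw_k$. It is at most $\mP(\tau=k)=p_{k-1}-p_k$. By Lemma~\ref{lem:key} it is also at most $ah_k=a(p_{k-1}-p_k)/p_{k-1}$. Therefore
\[
\sum_k aw_k\le\sum_k(p_{k-1}-p_k)\min\Bigl(1,\frac a{p_{k-1}}\Bigr)\le\int_0^1\min\Bigl(1,\frac au\Bigr)du=a\{1+\log(1/a)\}.\qedhere
\]
\end{proof}

\section{CIs Valid under Every Correlation Matrix}\label{sec:ci}

Theorem~\ref{thm:necessary} indicates how to complete $\ell_a$ to an interval. For $y>c$, define
\begin{align}
\mathcal I_a(y;c)&=\bigl[\,\ell_a(y;c),\ y+z_a\,\bigr]&&\text{for one-sided selection},\label{eq:I}\\
\mathcal J_a(y;c)&=\bigl[\,\max\{\ell_a(y;c),-z_a\},\ y+z_a\,\bigr]&&\text{for two-sided selection},\label{eq:J}
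\end{align}
and set $\mathcal J_a(y;c)=-\mathcal J_a(-y;c)$ for $y<-c$. The inner endpoint conditions on the side on which the estimate was selected. The outer endpoint is unadjusted, as in a variant of the BY intervals described in \citet[\S~7]{FPBH}. In \eqref{eq:J} the interval extends at most $z_a$ beyond zero, although $\ell_a(y)\to-\infty$ as $y\downarrow c$. Both intervals approach $y\pm z_a$ as $y\to\infty$.

\begin{theorem}\label{thm:valid}
For every $m$, $\theta$, $\Sigma$ and $a\in(0,1/2)$:
\begin{enumerate}
\item[(i)] the CIs $\mathcal I_a$ have $\FCR\le\Gamma(a)+a\le a\{2+\log(1/a)\}$;
\item[(ii)] the CIs $\mathcal J_a$ have $\FCR\le\Gamma(a)+2a+\Pb(c+z_a)\le a\{3+\log(1/a)\}+\Pb(c+z_a)$.
\end{enumerate}
\end{theorem}
See Appendix~\ref{app:valid} for the proof.

Since the CIs do not involve the other estimators, the guarantee also holds within any subfamily chosen without looking at the data. By (i) and \eqref{eq:sharp}, the largest $a$ for which $\mathcal I_a$ controls the FCR at level $\alpha$ is asymptotic to $\alpha\{\log\log(1/\alpha)/(2\log(1/\alpha))\}^{1/2}$.

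By Theorem~\ref{thm:necessary}, every valid monotone rule for one-sided selection contains the interior of $\mathcal I_\alpha$. The necessary and the sufficient intervals thus belong to the same family, which gives the following optimality statement. Here $|\cdot|$ denotes length.

\begin{corollary}\label{cor:opt}
Let $\alpha<1/4$, and let $a\in(0,\alpha)$ solve $a\{4+\log(1/a)\}=\alpha$. Then $\mathcal I_a$ and $\mathcal J_a$ have worst-case FCR at most $\alpha$. Put
\[
\kappa_\alpha=\frac{\log\{1/(2a)\}}{\log\{1/(4\alpha)\}}=1+O\Bigl(\frac{\log\log(1/\alpha)}{\log(1/\alpha)}\Bigr)\qquad(\alpha\to0).
\]
For every threshold $c$ and every monotone rule $C$ with worst-case FCR at most $\alpha$:
\begin{enumerate}
\item[(i)] for one-sided selection, $|\mathcal I_a(y)|\le\kappa_\alpha|C(y)|$ at every $y>c$;
\item[(ii)] for two-sided selection, $|\mathcal J_a(y)|\le\kappa_\alpha|C(y)|$ at every $y$ for which $\mathcal J_a(y)$ determines the sign, that is, lies in $[0,\infty)$ or $(-\infty,0]$.
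\end{enumerate}
The same bounds hold separately for the distance from $y$ to each endpoint.
\end{corollary}
See Appendix~\ref{app:valid} for the proof.

\subsection{The CIs at the 5\% level}

For two-sided selection with any $c\ge1$, Theorem~\ref{thm:valid} shows that $a=0.006$ gives $\FCR\le0.05$. Then $z_a=2.51$, so for large estimates the CI is 28\% longer than the unadjusted 95\% CI, whatever $m$ and $\Sigma$ are.

For secondary outcomes selected at $c=1.96$, the lower endpoint is $-2.51$ until $y\approx2.95$. It passes 0 at $y\approx3.62$, 1 at $y\approx4.09$, and 3 at $y\approx5.57$. The standard conditional CI determines the sign earlier, at $3.02$, but it does not control the FCR under dependence.

In the genome-wide example of \citet{FPBH}, $R=14$ of $m=319{,}222$ variants are selected at $c=5.11$. The BY-adjusted CIs have half-width $4.7$ before any correction for dependence. The CI $\mathcal J_{0.006}$ determines the sign from $y\approx6.0$. From $y\approx6.3$ on it lies inside the BY-adjusted CI, and its length decreases to about half of that CI's length. For estimates just above the threshold, the BY-adjusted CI is the more informative.

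\section{Data-Dependent Thresholds}\label{sec:data}

Now let the threshold $\hat c$ be any measurable function of $Y$, with $\hat c\ge0$ for two-sided selection. This includes selecting the $k$ largest estimates, with $\hat c$ the next largest. It also includes the Benjamini--Hochberg procedure and thresholds chosen after inspecting the data.

For the largest of independent estimates, $\ell_a$ with $\hat c$ equal to the runner-up is the known conditional bound \citep{Sood}. \citet{AKM} condition on selection when the covariance is known. \citet{ZF} allow unknown dependence through a union bound over the competitive candidates, and \citet{SB} adapt to their effective number. The next theorem shows that the conditional formula for independent estimators needs only a change of level, whatever the number and correlation of the competitors.

\begin{theorem}\label{thm:data}
Let $W(a)=a\{5+2\log(1/a)\}$. Report $\mathcal I_a(Y_i;\hat c)$ for one-sided selection and $\mathcal J_a(Y_i;\hat c)$ for two-sided selection. For every $m$, $\theta$ and $\Sigma$:
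\begin{enumerate}
\item[(i)] If $R\le1$ always, then $\FCR\le W(a)$. If $R\in\{0,k\}$ always, then $\FCR\le eW(a)$.
\item[(ii)] For arbitrary $\hat c$, fix $a_0,a_1,\ldots\in(0,1/2)$, and use level $a_j$ when $\lceil\log_2R\rceil=j$. Then
\[
\FCR\le2\sqrt e\,\sum_{j\ge0}W(a_j).
\]
In particular, $a_j=a/(j+1)^2$ gives $\FCR\le a\{40+11\log(1/a)\}$.
\end{enumerate}
\end{theorem}
See Appendix~\ref{app:data} for the proof.

In (ii), the half-width for estimates far above the threshold grows like $\sqrt{\log\log R}$, and it does not depend on $m$.

\begin{remark}
The levels in (ii) cannot be constant. Take $n$ independent groups, each consisting of copies of one estimator, with rapidly increasing sizes and widely spaced decreasing means. With probability $1-(1-a)^n$ some group has $Z_i<-z_a$. Placing $\hat c$ just below that group makes almost all reported CIs miss.
\end{remark}

\section{Discussion}\label{sec:disc}

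Correlation affects the answers to Tukey's three questions differently. The conditional statements about the direction and the minimal size of an effect survive it, provided that we condition on the side of selection and lower the error level by a slowly growing factor. The conditional statement about the maximal size does not survive, and must be replaced by an unadjusted bound. With these changes, FCR control needs neither the correlations nor the number of parameters.

Several questions remain. For two-sided selection we have not determined the best lower endpoint at those $y>c$ where the CI covers zero, apart from the limit $y\downarrow c$. The optimality in Corollary~\ref{cor:opt} is asymptotic, and it is relative to rules that use one estimate at a time. The finite-sample constants are conservative, especially in Theorem~\ref{thm:data}, and improving them would give earlier sign determination. Finally, we assumed joint normality and known standard errors. Estimated standard errors are left for future work.

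\appendix

\section{Proofs of Proposition \ref{prop:equi} and Theorem \ref{thm:necessary}}\label{app:lower}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
Write $Y_i=\mu+\sigma\xi_i$, where $\sigma^2=1-\rho$, $\mu\sim N(\theta_0,\rho)$, and the $\xi_i$ are independent standard normals, independent of $\mu$. Every $i$ with $Y_i<-c$ is missed. By the law of large numbers, the proportion of such $i$ among the selected converges to
\[
\psi(\mu)=\frac{\Pb\{(c+\mu)/\sigma\}}{\Pb\{(c+\mu)/\sigma\}+\Pb\{(c-\mu)/\sigma\}} .
\]
So $\liminf\FCR\ge\mE\psi(\mu)$. Let $f$ be the density of $\mu$. Since $\psi(x)+\psi(-x)=1$, and $f(x)\ge f(-x)$ for $x>0$,
\[
\mE\psi(\mu)-\mP(\mu<0)=\int_0^\infty\psi(x)\{f(x)-f(-x)\}\,dx\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
(i) Fix $\theta_0>\up(y)$, put $\delta=y-c$, and let all $Z_i$ equal one standard normal variable $G$. Use groups $j=0,\dots,n$, where group $j$ has $M^{n-j}$ members with mean $\theta_0+j\delta$.

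Suppose that $c-\theta_0-n\delta<G\le y-\theta_0$. The first group whose estimate exceeds $c$ then exists, and its estimate is at most $y$. Hence, for either type of selection, the first selected group has an estimate at most $y$. Its mean exceeds $\up(y)$, so by monotonicity it is missed. It makes up a proportion at least $1-1/M$ of the selected. Letting $M,n\to\infty$ and $\theta_0\downarrow\up(y)$ gives the lower bound $\Phi\{y-\up(y)\}$.

(ii) Fix $\theta_0<\lo(y)$, and take independent estimators with mean $\theta_0$. Every estimate above $y$ leads to a miss. Letting $m\to\infty$ gives $\alpha\ge\Pb(y-\theta_0)/\Pb(c-\theta_0)$, that is, $\theta_0\le\ell_\alpha(y)$.

(iii) If $0\le\theta_0<\lo(y)$, the selection probability is at most $2\Pb(c-\theta_0)$, and the same argument gives $\theta_0\le\ell_{2\alpha}(y)$. If $\lo(c+)>-z_\alpha$, then some $\theta_0\in(-z_\alpha,0)$ lies outside $C(y)$ for every $y>c$. Proposition~\ref{prop:equi}, reflected and with $\rho\to1$, then shows that the worst-case FCR is at least $\Pb(|\theta_0|)>\alpha$, a contradiction.
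\end{proof}

\section{Proof of the Asymptotic Formula in Theorem \ref{thm:main}}\label{app:sharp}

Put $L=\log(1/a)$, $B=\log L$ and $z=z_a$. Then $z\sim\sqrt{2L}$ and $z=e^{B/2+O(1)}$. We must show that $\Gamma(a)/a\sim z/\sqrt B$. Throughout, $a$ is smaller than a constant that depends only on a fixed $\gamma\in(0,1)$, and all estimates are uniform in $m$, $\theta$ and $\Sigma$.

\subsection{Lower bound}

Let $m=\lfloor z/\{(1+\gamma)\sqrt B\}\rfloor$. Let all correlations equal $-1/(m-1)$, and let $c-\theta_i=b:=-B^{1/4}$ for all $i$. Given $Z_k=x\ge z$, each other $Z_j$ has mean at most $-(1+\gamma)\sqrt B$ and variance at most one. So the conditional probability that another parameter is selected is at most
\[
m\,\Pb\{(1+\gamma)\sqrt B-B^{1/4}\}\le\exp\bigl[\{1-(1+\gamma)^2+o(1)\}B/2\bigr]\to0 .
\]
The event $Z_k>T_a(b)$ implies $Z_k>z$, and it has probability $a\Pb(b)\sim a$. Thus, with probability $\{1-o(1)\}a$, parameter $k$ is the only one selected and it is missed. These $m$ events are disjoint, so $\Gamma(a)\ge\{1-o(1)\}ma$. Now let $\gamma\to0$.

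\subsection{Upper bound}

We use the notation \eqref{eq:notation}. By \eqref{eq:order}, it is enough to show that $\sum_kw_k\le\{1+o(1)\}z/\sqrt B$. By (F3), $\Pb(b+\delta)\le\Pb(b)e^{-\delta^2/2}$ for $b,\delta\ge0$, and so
\begin{equation}\label{eq:tk}
z\le t_k\le\max(b_k,0)+\sqrt{2L}.
\end{equation}
Put $\bar z=B+\sqrt{2L}+1$, so that $z\le\bar z$ and $\bar z\sim z$.

We need a one-dimensional case of a comparison inequality of \citet{BL}, and include its proof.

\begin{lemma}\label{lem:shift}
Let $X$ have density proportional to $g\phi$, where $g$ is log-concave. If $\mP(X>b)=\Pb(b-v)$ with $v$ finite, then $\mP(X>t)\le\Pb(t-v)$ for all $t\ge b$.
\end{lemma}

\begin{proof}
The ratio $f$ of the density of $X$ to $\phi(\cdot-v)$ is log-concave. The function $(f-1)\phi(\cdot-v)$ integrates to zero on each side of $b$. So the interval $\{f\ge1\}$ meets both sides and contains $b$. On $(b,\infty)$, therefore, $f-1$ changes sign at most once, from nonnegative to negative. Its integral over $(t,\infty)$ against $\phi(\cdot-v)$ is then at most zero.
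\end{proof}

\paragraph{Step 1: small $p_{k-1}$ or small $A_k$.}
The indices with $p_{k-1}<a$ contribute at most 1 to $\sum w_k$, because $aw_k\le p_{k-1}-p_k$. From now on we consider only indices with $p_{k-1}\ge a$. Put $u_k=\log(1/p_{k-1})$. Since $h_j\le\log(p_{j-1}/p_j)$,
\begin{equation}\label{eq:hazard}
\sum_{j<k}h_j\le u_k\le L,\qquad\text{and hence}\qquad\sum_kh_k\le1+L .
\end{equation}
If $A_k\le1/L$, Lemma~\ref{lem:key} gives $w_k\le h_k(p_{k-1}+1/L)$. These indices contribute at most $1+(1+L)/L\le3$.

\paragraph{Step 2: large $b_k$.}
Let $A_k>1/L$ and $b_k>B$, and put $\eta=B/(2\bar z)$. We claim that
\begin{equation}\label{eq:large}
w_k\le h_k\bigl\{e^{-B^2/4}+f(u_k)\bigr\},\qquad\text{where } f(u)=e^{-\eta\max(u-B,\,0)} .
\end{equation}
If $u_k\le B$, this follows from $w_k\le h_k$. If $h_k=1$, it follows from $w_k\le\Pb(B)$.

Otherwise $0<h_k<1$, and we write $h_k=\Pb(b_k-v)$. Applying Lemma~\ref{lem:shift} to the law of $Z_k$ given $K_{k-1}$ yields
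\[
e^{-B}\Pb(t_k)<\mP(K_{k-1},\,Z_k>t_k)\le e^{-u_k}\Pb(t_k-v).
\]
Hence $v>0$. By (F3) and \eqref{eq:tk},
\[
u_k-B\le v\lambda(t_k)\le v(b_k+\sqrt{2L}+1).
\]
Since $b_k>B$, this gives $vb_k/2\ge\eta(u_k-B)$. Next, $\lambda\ge b_k/2$ on $[b_k/2,b_k]$, so
\[
\log\frac{h_k}{\Pb(b_k)}=\int_{b_k-v}^{b_k}\lambda\ \ge\ \min\Bigl(\frac{vb_k}2,\frac{b_k^2}4\Bigr).
\]
As $w_k\le\Pb(b_k)$, the claim follows.

The function $f$ is nonincreasing and $h_k\le1$. So \eqref{eq:hazard} gives $\sum_kh_kf(u_k)\le f(0)+\int_0^\infty f=1+B+1/\eta$. By \eqref{eq:large}, the indices of this step contribute at most
\[
(1+L)e^{-B^2/4}+1+B+1/\eta=O(z/B)=o(z/\sqrt B).
\]

\paragraph{Step 3: correlations among the remaining indices.}
Let $\mathcal G$ be the set of remaining indices, which satisfy $A_k>1/L$ and $b_k\le B$. Write $\rho_{jk}$ for the entries of $\Sigma$. We first note that
\begin{equation}\label{eq:pos}
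\rho_{jk}\le2B/z\qquad\text{for distinct }j,k\in\mathcal G.
\end{equation}
Indeed, suppose that $j<k$ and $\rho_{jk}>2B/z$. Given $Z_k=x>t_k$, the variable $Z_j$ has mean above $2B$ and variance at most one. Then $A_k\le\Pb(B)<1/L$, a contradiction.

Next, fix $s\in(0,B]$ and put $\varepsilon=s/\bar z$. For $k\in\mathcal G$, let $J_k=\{j\in\mathcal G:j<k,\ \rho_{jk}\ge-\varepsilon\}$. We claim that
\begin{equation}\label{eq:neg}
\sum_{j\in J_k}w_j\,\frac{\Pb(b_j+s)}{\Pb(b_j)}\le\log(8L).
\end{equation}
We have $A_k>1/L$ and $\mP(Z_k>t_k+1\mid Z_k>t_k)\le e^{-z}<1/(2L)$. So there is $x\in(t_k,t_k+1]$ with $\mP(K_{k-1}\mid Z_k=x)\ge1/(2L)$. By \eqref{eq:tk}, $x\le\bar z$.

The residuals $U_j=Z_j-\rho_{jk}Z_k$ are independent of $Z_k$. The event
\[
\{U_j+\rho_{jk}x\le b_j\text{ for all }j<k\}\cap\{0\le Z_k\le x\}
\]
therefore has probability at least $1/(8L)$. On this event, for $j\in J_k$,
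\[
Z_j\le b_j-\rho_{jk}(x-Z_k)\le b_j+\varepsilon x\le b_j+s .
\]

Now inspect only the indices in $J_k$, in their given order, with the raised thresholds $b_j+s$. Let $\tilde h_j$ be the conditional probability that $j$ exceeds its raised threshold, given that no earlier index of $J_k$ does. We have just shown that $\prod_j(1-\tilde h_j)\ge1/(8L)$, so $\sum_j\tilde h_j\le\log(8L)$. The conditioning event is convex and contains $K_{j-1}$, and $b_j+s\le2B<t_j$. Lemma~\ref{lem:key} thus gives $\tilde h_j\ge\Pb(b_j+s)A_j$, which proves \eqref{eq:neg}.

\paragraph{Step 4: positive semidefiniteness.}
By \eqref{eq:neg}, if the total weight is large then almost all pairs are negatively correlated. By \eqref{eq:pos}, the other pairs cannot compensate. To make this precise, let $\mathcal C=\{k\in\mathcal G:b^-<b_k\le b^+\}$, and put
\[
N=\sum_{k\in\mathcal C}w_k,\qquad D=\sum_{k\in\mathcal C}w_k^2,\qquad \omega=\frac{\Pb(b^++s)}{\Pb(b^+)} .
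\]
Let $F$ be the sum of $w_jw_k$ over ordered pairs of distinct $j,k\in\mathcal C$ with $\rho_{jk}\ge-\varepsilon$. Then $D\le\Pb(b^-)N$. The ratio $\Pb(b+s)/\Pb(b)$ decreases in $b$, so \eqref{eq:neg} gives $F\le2N\log(8L)/\omega$. By \eqref{eq:pos},
\[
0\le\sum_{j,k\in\mathcal C}w_jw_k\rho_{jk}\le D+\frac{2B}zF-\varepsilon(N^2-D-F).
\]
Since $\varepsilon\le B/z$, it follows that
\begin{equation}\label{eq:N}
N\le\frac{\bar z}s\Bigl\{(1+\varepsilon)\Pb(b^-)+\frac{6B\log(8L)}{z\,\omega}\Bigr\}.
\end{equation}

We apply \eqref{eq:N} twice. First take $b^-=-\infty$, $b^+=B^{1/4}$ and $s=(1-\gamma)\sqrt B$. Then
\[
z\omega\ge z\Pb(b^++s)=\exp\bigl[\{1-(1-\gamma)^2+o(1)\}B/2\bigr].
\]
The second term in braces tends to zero, and so $N\le\{1+o(1)\}z/\{(1-\gamma)\sqrt B\}$.

Second, take $b^-=B^{1/4}$, $b^+=B$ and $s=1/B$. Then $\omega\ge e^{-2}$ by (F3), and $\Pb(b^-)\le e^{-\sqrt B/2}$. So $N=O(zBe^{-\sqrt B/2}+B^3)=o(z/\sqrt B)$.

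These two classes exhaust $\mathcal G$. Adding Steps 1 and 2 and letting $\gamma\to0$ proves \eqref{eq:sharp}.\qed

\section{Proofs of Theorem \ref{thm:valid} and Corollary \ref{cor:opt}}\label{app:valid}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
Put $r=z_a$.

(i) Misses at the lower endpoint contribute at most $\Gamma(a)$. For the upper endpoint we use \eqref{eq:order}. A selected $k$ with $\theta_k>Y_k+r$ has $\theta_k>c+r$. Let $k^*$ be the first index with $\theta_{k^*}>c+r$; if there is none, no such miss occurs. An upper miss at $\tau$ requires $\tau\ge k^*$. If $\tau=k^*$, then $Z_{k^*}<-r$. If $\tau>k^*$, then $Y_{k^*}\le c$, and again $Z_{k^*}<-r$. The probability is therefore at most $a$.

(ii) Two-sided selection is one-sided selection applied to the $2m$ jointly normal estimators $(Y,-Y)$, with the same $R$. Misses of the bound $\ell_a$ thus contribute at most $\Gamma(a)$.

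The rule is symmetric, so for the other misses we may change signs and assume that all $\theta_k\ge0$. Two types of miss remain:
\[
\text{(a)}\quad Y_k>c\ \text{ and }\ Z_k<-r;\qquad\qquad\text{(b)}\quad Y_k<-c\ \text{ and }\ \theta_k>r .
\]
Type (a) requires $\theta_k>c+r$, so both types require $k\in H=\{j:\theta_j>r\}$. Fix an order, as in \eqref{eq:order}. Let
\[
N_k=\{Y_j\le c\text{ for all }j\in H,\ j\le k\},
\]
and let $k^*$ be the first $k\in H$ with $\mP(N_k)<a$, or $k^*=\infty$ if there is none.

Consider first the indices $k\in H$ with $k<k^*$, if there are any. They satisfy $\mP(Y_k\le c)\ge a$. So $\theta_k\le c+r$, and type (a) is impossible. Let $M(Z)$ be the maximum of $Z_k+\theta_k-c$ over these indices. Then $\mP\{M(Z)\le0\}\ge a=\Phi(-r)$, and (F2) gives $\mP\{M(Z)>2r\}\le a$. A miss of type (b) at such a $k$ implies $-Z_k+\theta_k-c>2\theta_k>2r$, and hence $M(-Z)>2r$. Since $-Z$ has the law of $Z$, these indices contribute at most $a$.

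Now suppose that $k^*<\infty$ and consider $\tau\ge k^*$. If $\theta_{k^*}>c+r$, then $Z_{k^*}<-r$ holds both when $\tau>k^*$ and when there is a miss of type (a) or (b) at $k^*$. The contribution is at most $a$. If $\theta_{k^*}\le c+r$, then $\mP(\tau>k^*)\le\mP(N_{k^*})<a$. Only type (b) is then possible at $k^*$, and it has probability at most $\Pb(c+r)$. In total, types (a) and (b) contribute at most $2a+\Pb(c+r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
Validity follows from Theorem~\ref{thm:valid}, since $\Pb(c+z_a)\le a$. The equation for $a$ gives $\log(1/a)=\log(1/\alpha)+O\{\log\log(1/\alpha)\}$, which yields the expansion of $\kappa_\alpha$.

Put $\beta=2\alpha$. By reflection we may assume that $y>c$. In case (ii) we then have $\ell_\beta(y)>\ell_a(y)\ge0$ and $\mathcal J_a(y)=\mathcal I_a(y)$. In both cases, Theorem~\ref{thm:necessary} gives $\lo(y)\le\ell_\beta(y)$ and $\up(y)\ge y+z_\beta$. So it is enough to compare $\mathcal I_a(y)$ with $\mathcal I_\beta(y)$.

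By \eqref{eq:ell}, $x_a=y-\ell_a(y)$ solves $\Lambda(x)=\log(1/a)$, where $\Lambda(x)=\int_{x-(y-c)}^x\lambda$. By (F3), $\Lambda$ is convex and increasing, and $\Lambda(0)\le\int_{-\infty}^0\lambda=\log2$. Hence $0<x_\beta<x_a$, and
\[
\frac{x_a}{x_\beta}\le\frac{\log(1/a)-\Lambda(0)}{\log(1/\beta)-\Lambda(0)}\le\frac{\log(1/a)-\log2}{\log(1/\beta)-\log2}=\kappa_\alpha .
\]
The same argument with $\Lambda=-\log\Pb$ gives $z_a/z_\beta\le\kappa_\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:data}}\label{app:data}

We first treat the largest estimate, and then reduce the general case to it by random thinning.

\begin{lemma}\label{lem:winner}
Let $M_i=\max_{j\ne i}Y_j$ and $E_i=\{Z_i>T_a(M_i-\theta_i)\}$, with the conventions $\max\emptyset=-\infty$ and $T_a(-\infty)=z_a$. Then
\[
\mP\Bigl(\bigcup_iE_i\Bigr)\le a\{3+2\log(1/a)\}.
\]
\end{lemma}

\begin{proof}
The union is an open set of values of $Z$. By weak convergence we may therefore assume that $\Sigma$ is nonsingular. For nonempty $D\subseteq\{1,\dots,m\}$, let $F_D$ be the distribution function of $\max_{j\in D}Y_j$, and define $u_D$ by $F_D(u_D)=a$. Set $u_\emptyset=-\infty$. We claim that
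\begin{equation}\label{eq:half}
D\ne\emptyset\ \text{ and }\ u_D\le u_{D^c}\quad\Longrightarrow\quad\mP\Bigl(\bigcup_{i\in D}E_i\Bigr)\le a\{1+\log(1/a)\}.
\end{equation}

Put $u=u_{D^c}$. On $\{Z_i>z_a\}$, define $X_i=\theta_i+T_a^{-1}(Z_i)$. This variable has the defective density $a\phi(t-\theta_i)$, and $E_i=\{Z_i>z_a,\ X_i>M_i\}$. If $E_i$ occurs for some $i\in D$ with $X_i\le u$, then $\max_{j\in D^c}Y_j\le u$, which has probability $a$.

For the case $X_i>u$, fix $t$, and put
\[
b=t-\theta_i,\qquad g_{i,t}(x)=\mP(Y_j\le t\text{ for all }j\in D\setminus\{i\}\mid Z_i=x).
\]
Then $F_D(t)=\int_{-\infty}^bg_{i,t}\,\phi$, and we have
\[
g_{i,t}\{T_a(b)\}\le g_{i,t}(b)/F_D(t).
\]
This is clear if $g_{i,t}\{T_a(b)\}\le g_{i,t}(b)$. Otherwise (F1) shows that $g_{i,t}\le g_{i,t}(b)$ on $(-\infty,b]$, so the right side is at least one. Since $F_D'(t)=\sum_{i\in D}\phi(t-\theta_i)g_{i,t}(t-\theta_i)$,
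\begin{align*}
\sum_{i\in D}\mP(E_i,\,X_i>u)
&\le a\int_u^\infty\sum_{i\in D}\phi(t-\theta_i)\,g_{i,t}\{T_a(t-\theta_i)\}\,dt\\
&\le a\int_u^\infty\frac{F_D'(t)}{F_D(t)}\,dt=a\log\frac1{F_D(u)} .
\end{align*}
As $u\ge u_D$, this is at most $a\log(1/a)$, which proves \eqref{eq:half}.

Let $j\ge1$ be the smallest index with $u_{\{1,\dots,j\}}>u_{\{j+1,\dots,m\}}$. It exists because $j=m$ qualifies. Each of the sets $\{1,\dots,j-1\}$ and $\{j+1,\dots,m\}$ is either empty or satisfies the condition in \eqref{eq:half}. Finally, $\mP(E_j)\le\mP(Z_j>z_a)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
Fix a subset $Q$ of indices. We first show that
\begin{equation}\label{eq:single}
\mP(\text{exactly one member of $Q$ is selected, and its CI at level $a$ misses})\le W(a).
\end{equation}
The threshold may depend on all of $Y$. We bound the event by three events that involve only the estimators in $Q$.

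Consider one-sided selection, and let $i$ be the only selected member of $Q$. All the other estimates in $Q$ are at most $\hat c$. By \eqref{eq:T} and the monotonicity of $T_a$, a miss of $\ell_a(Y_i;\hat c)$ implies the event of Lemma~\ref{lem:winner} for the family $Q$. For the upper endpoint, let $i^*$ be a fixed index with the largest mean in $Q$. If $\theta_i>Y_i+z_a$, then $Y_{i^*}\le Y_i<\theta_{i^*}-z_a$, which has probability at most $a$.

For two-sided selection, apply these two arguments to the family $\{\pm Y_j:j\in Q\}$. Since $\hat c\ge0$, exactly one of its members exceeds $\hat c$. It remains to treat the bound $-z_a$ in \eqref{eq:J}. Change signs so that all $\theta_j\ge0$. A miss of this bound means that $Y_i<-\hat c$ and $i\in H=\{j\in Q:\theta_j>z_a\}$. With $M(Z)=\max_{j\in H}(\theta_j+Z_j)$, we then have
\[
M(Z)\le-Y_i=(\theta_i-Z_i)-2\theta_i<M(-Z)-2z_a .
\]
The function $\{M(-Z)-M(Z)\}/2$ is an odd 1-Lipschitz function of $G$, so it has median zero. By (F2), it exceeds $z_a$ with probability at most $a$. The three contributions add up to $W(a)$, which proves \eqref{eq:single}.

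Now form $Q$ by keeping each index independently with probability $p$, independently of $Y$. Given $Y$, a specified selected index is the only selected member of $Q$ with probability $p(1-p)^{R-1}$. Let $V^{(a)}$ be the number of selected indices whose CI at level $a$ misses. Averaging \eqref{eq:single} over $Q$ gives
\begin{equation}\label{eq:thin}
\mE\bigl\{V^{(a)}\,p(1-p)^{R-1};\ R\ge1\bigr\}\le W(a).
\end{equation}
If $R\ge1$ and $x=Rp\le1$, then $(1-p)^{R-1}\ge e^{-x}$. Indeed, for $p<1$ we have $\log(1-p)\ge-p/(1-p)$ and $(R-1)p/(1-p)\le x$, while $p=1$ forces $R=1$. Hence $p(1-p)^{R-1}\ge xe^{-x}/R$.

For (i), take $p=1$ in the first case and $p=1/k$ in the second. For (ii), apply \eqref{eq:thin} with $a=a_j$ and $p=2^{-j}$. On the event $\lceil\log_2R\rceil=j$ we have $x\in(1/2,1]$, so $xe^{-x}\ge1/(2\sqrt e)$. Summing over $j$ gives the bound. The last statement follows from $\sum_{n\ge1}n^{-2}<1.645$ and $\sum_{n\ge1}n^{-2}\log n<0.938$.
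\end{proof}

\end{document}
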